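\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\wh}{\widehat}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\dec}{\mathrm{dec}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
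\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Longest weight representations]{Longest weight representations of Kac-Moody groups and the tame-wild dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the irreducible integrable representations of a symmetrizable Kac-Moody algebra that have a weight of maximal norm.
They correspond to simple modules for the Weyl group together with an explicit family of operators indexed by imaginary roots, subject only to commutation relations.
This extends the classifications by highest weights in finite type and by loop modules in affine type.
As a consequence, the classification of irreducible representations with a given extremal weight is wild in every indefinite type.
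We also show that every weight is extremal for some irreducible representation with finite-dimensional weight spaces.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

Let $\wh G$ be a symmetrizable Kac-Moody group over an algebraically closed field $\kk$ of characteristic zero, with Lie algebra $\fg$, Weyl group $W$, and weight lattice $P$.
By a representation we mean an integrable $\fg$-module $V=\bigoplus_{\mu\in P}V_\mu$, whose weight spaces may have any dimension.
The norm of a weight is $|\mu|^2:=(\mu,\mu)$, which can be negative.
A weight of $V$ is \newword{longest} if no weight of $V$ has larger norm.
Longest weights are extremal in the sense of \cite{Kas94}, so they give rise to generalized minors on $\wh G$.

Irreducible highest- and lowest-weight representations have longest weights.
So do the adjoint representation and, in affine type, the irreducible level-zero representations classified by Chari and Pressley \cite{Cha86,CP86,CP88}.
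Rupel, Stella, and Williams used minors of extremal weights to describe the cluster monomials of finite and affine type \cite{RSW19}.
They point out that, beyond affine type, little is known about the representations with a given extremal weight outside the Tits cone and its opposite.
They compare this with the regular representations of a wild quiver.
In this paper we classify the irreducible representations with a longest weight in all types, and we deduce a precise form of that comparison.

For $\lambda\in P$, let $\bfA_\lambda$ be the quotient of the weight zero subalgebra $U(\fg)_0$ by the ideal generated by the elements $h-\lambda(h)$, for $h$ in the Cartan subalgebra, and by the subspaces $U(\fg)_{-\beta}U(\fg)_\beta$ with $|\lambda+\beta|^2>|\lambda|^2$.
For formal reasons, $V\mapsto V_\lambda$ is a bijection from irreducible representations with longest weight $\lambda$ to simple $\bfA_\lambda$-modules.

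\begin{theorem}\label{thm:trichotomy}
Suppose that the Dynkin diagram of $\wh G$ is connected.
\begin{enumerate}
\item In finite type, $\bfA_\lambda=\kk$ for every $\lambda$.
\item In affine type, $\bfA_\lambda$ is commutative for every $\lambda$.
\item In indefinite type, for every $r$ there are weights $\lambda$ such that $\bfA_\lambda$ surjects onto the free algebra $\kk\langle y_1,\dots,y_r\rangle$.
Every ray of $P\otimes\RR$ outside the closures of the Tits cone and its opposite is a limit of rays through such weights.
\end{enumerate}
\end{theorem}

The first two statements are well known.
The third says that, in any indefinite type, the simple modules of any finitely generated algebra occur among the irreducible representations with one fixed extremal weight.
It follows from a classification which we now describe.

Let $\Gamma$ be the set of antidominant elements $\gamma$ of the positive root cone which have connected support and satisfy $|\gamma|^2<0$.
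These are imaginary roots.
Write $\mathsf p$ for the Kostant partition function.
For $\gamma\in\Gamma$ and $\mu\in P$ with $|\mu+\gamma|^2=|\mu|^2$, put
\begin{equation}\label{eq:m}
m_\gamma(\mu):=\sum_{k\ge0}\ (-1)^k\!\!\sum_{\substack{0<\beta^1<\cdots<\beta^k<\gamma\\ |\mu+\beta^j|^2\ge|\mu|^2\text{ for all }j}}\!\!\mathsf p(\beta^1)\,\mathsf p(\beta^2-\beta^1)\cdots\mathsf p(\gamma-\beta^k).
\end{equation}
For all other $\mu$, put $m_\gamma(\mu):=0$.
We will see that these integers are non-negative.

A \newword{marked $W$-module} of norm $N$ is a graded vector space $M=\bigoplus_{|\mu|^2=N}M_\mu$ with the following operators.
\begin{enumerate}[(a)]
\item An action of $W$ such that $wM_\mu=M_{w\mu}$ and such that $s_i$ is the identity on $M_\mu$ whenever $s_i\mu=\mu$.
\item For each $\gamma\in\Gamma$, operators $x_{\gamma,1},x_{\gamma,2},\dots$ of degree $\gamma$, with $x_{\gamma,k}M_\mu=0$ for $k>m_\gamma(\mu)$.
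\item For each connected affine subdiagram $J$, a loop structure extending the action of $W_J$.
\end{enumerate}
We require that $s_i$ commute with $x_{\gamma,k}$ when $(\alpha_i,\gamma)=0$, and that any two of these operators commute when they are supported on orthogonal subdiagrams.
A loop structure is the data carried by the longest weight spaces of a representation of the affine Levi subalgebra attached to $J$.
It is defined in Section~\ref{sec:top}, and it records the continuous parameters of the Chari-Pressley classification (see Remark~\ref{rem:affine}).

\begin{theorem}\label{thm:classification}
Let $\wh G$ be any symmetrizable Kac-Moody group.
Then $V\mapsto\bigoplus_{|\mu|^2=N}V_\mu$ is a bijection from isomorphism classes of irreducible representations with a longest weight of norm $N$ to isomorphism classes of simple marked $W$-modules of norm $N$.
\end{theorem}

In finite type only (a) is present, and one recovers the labeling by $P/W$.
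In affine type (b) is absent.
The content of the theorem is that every further parameter is one of the operators (b), and that these satisfy no relations other than the stated ones.
For example, take $\wh G$ of rank two with $a_{12}=a_{21}=-3$.
The elements of norm $2$ in the root lattice form two free $W$-orbits, those of $\alpha_1$ and $\alpha_2$.
On them, (b) consists of one map $M_{-\alpha_1}\to M_{\alpha_2}$ and one map $M_{-\alpha_2}\to M_{\alpha_1}$.
A marked module on these orbits is thus a representation of the quiver $\bullet\rightleftarrows\bullet$, and the adjoint representation lies in a one-parameter family of irreducible representations.

Universal extremal weight representations were introduced in \cite{Kas94}, and their structure in affine type was determined in \cite{CP01,BN04}.
Outside affine type, see \cite{SY21} for a path model in rank two and \cite{Lee26} for a categorification.
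Our method begins with van der Kallen's idea of filtering representations of a Borel subgroup by the norms of their weights \cite{vdK89}; an affine version of his theory is developed in \cite{FKMO23}.
We allow the center of the norm to move.
The position of the resulting spheres relative to an antidominant root then rules out relations in that degree.

\subsection*{Finite-dimensional weight spaces}
The affine classification is usually stated for representations with finite-dimensional weight spaces.
For these we prove the following.

\begin{theorem}\label{thm:finite}
\leavevmode
\begin{enumerate}
\item Every $\lambda\in P$ is a longest weight of an irreducible representation with finite-dimensional weight spaces.
\item Suppose the Cartan matrix is symmetric and $a_{12},a_{13}\le-3$.
Then there is a surjection $\bfA_{\alpha_1}\to\kk\langle y_1,y_2\rangle$ under which every finite-dimensional simple module corresponds to an irreducible representation with finite-dimensional weight spaces.
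\end{enumerate}
\end{theorem}

Together with \cite[Theorem 1.2]{RSW19}, the first statement shows that every cluster monomial in a doubled Cambrian fan is a minor of an irreducible representation with finite-dimensional weight spaces.

We leave two questions open.
In Theorem~\ref{thm:trichotomy}(3), a finite-dimensional simple module gives a representation whose longest weight spaces are finite-dimensional, but we do not control its other weight spaces.
So we do not decide whether the wildness in Theorem~\ref{thm:finite}(2) persists in every indefinite type, for instance in $E_{10}$.
We also do not claim that every irreducible representation with finite-dimensional weight spaces has a longest weight.

\subsection*{Comparison with quiver representations}
The simple modules of $\bfA_\lambda$ behave like the stable representations of an acyclic quiver.
They are discrete in finite type, they are governed by a commutative ring in affine type, and otherwise they can encode the simple modules of a free algebra.
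The operators (b) have a counterpart as well.
Sevenhant and Van den Bergh showed that the Hall algebra of a quiver is generated by the simple representations together with elements whose degrees are antidominant imaginary roots \cite{SV01}.
Two of the latter commute when their degrees are orthogonal, and they satisfy no other relations among themselves.
We do not use quivers in the proofs.

\subsection*{Organization}
Section~\ref{sec:truncation} proves that certain truncated bar complexes of $U(\fn)$ are exact.
Section~\ref{sec:balanced} shows that a representation can be rebuilt from the action of $U(\fn)$ on its longest weight spaces, and studies how this action interacts with $W$.
Theorem~\ref{thm:classification} is proved in Section~\ref{sec:marked}, by induction on the height of an operator.
Section~\ref{sec:wild} constructs one representation of each norm by vertex operators and deforms it to obtain Theorems~\ref{thm:trichotomy} and~\ref{thm:finite}.

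\section{Quadratic truncations}\label{sec:truncation}

In this section we truncate modules over the positive part of $\fg$ by quadratic inequalities.
The result needed later is Corollary~\ref{cor:exact}.

\subsection{Recollections on Kac-Moody algebras}
Our reference is \cite{Kac90}.
The Cartan matrix is $(a_{ij})_{i,j\in I}$, the Cartan subalgebra is $\fh$, and the Chevalley generators are $e_i,f_i$.
For a weight $\lambda$ we write $\lambda_i:=\langle\lambda|\alpha_i^\vee\rangle$.
Thus $(\alpha_j)_i=a_{ij}$, and $(\lambda,\alpha_i)=d_i\lambda_i$ for positive integers $d_i$, which we take to be $1$ in symmetric type.
The root lattice $Q$ is ordered by its positive cone $Q_+$.
The coefficients of $\beta\in Q$ are written $[\beta:\alpha_i]$ and their sum is $\hgt\beta$.
Subsets $J,J'\subset I$ are orthogonal if $a_{jj'}=0$ for all $j\in J$ and $j'\in J'$.

Let $\fn$ be the subalgebra generated by the $e_i$, and put $U:=U(\fn)=\bigoplus_{\beta\in Q_+}U_\beta$.
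By the Gabber-Kac theorem \cite[Theorem 9.11]{Kac90}, both $\fg$ and $\fn$ have their Serre presentations.
In particular $H_2(\fn,\kk)$ is concentrated in the degrees $(1-a_{ij})\alpha_i+\alpha_j$, none of which is antidominant.
We write $\fn=\fu_i\oplus\kk e_i$, where $\fu_i$ is the sum of the other positive root spaces, and $\fp_i:=\fu_i\rtimes\fsl_2$ for the algebra obtained by adjoining $e_i,\alpha_i^\vee,f_i$ to $\fu_i$.

\begin{lemma}\label{lem:serre}
A $P$-graded vector space with locally nilpotent operators $e_i,f_i$ of degrees $\pm\alpha_i$ satisfying $[e_i,f_j]=\delta_{ij}\alpha_i^\vee$ is a representation.
A graded $U$-linear map between representations is $\fg$-linear.
\end{lemma}
\begin{proof}
Consider a homogeneous linear map between integrable $\fsl_2$-modules which commutes with $e$.
Restricting to finite-dimensional submodules shows that it vanishes if its weight is negative, and commutes with $f$ if its weight is zero.
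The latter gives the second claim.
The former applies to $(\ad f_i)^{1-a_{ij}}f_j$, and the other Serre relations follow by symmetry.
\end{proof}

The next identity goes back to \cite{Kac80}.

\begin{lemma}\label{lem:kac}
Let $\gamma\in Q_+$ be antidominant with connected support, and let $0<\beta<\gamma$.
Then $(\beta,\gamma-\beta)\le0$, with equality only if the support is affine, $|\gamma|^2=0$, and $\beta$ is proportional to $\gamma$.
\end{lemma}
\begin{proof}
On the support of $\gamma$ put $g_i=[\gamma:\alpha_i]$ and $t_i=[\beta:\alpha_i]/g_i$.
Then
\[
(\beta,\gamma-\beta)=\sum_it_i(1-t_i)g_i(\alpha_i,\gamma)+\sum_{i<j}(\alpha_i,\alpha_j)g_ig_j(t_i-t_j)^2,
\]
and no term is positive.
Equality forces the $t_i$ to have a common value in $(0,1)$, and then forces $\gamma_i=0$ on the support.
\end{proof}

\subsection{Truncated bar complexes}
A \newword{quadric} is a function $q:Q\to\RR$ of the form $q(\beta)=|\beta|^2+\ell(\beta)$ with $\ell$ affine.
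For $\gamma>0$ and $K\subset Q$, let $B^K(\gamma)$ be the complex with terms
\[
B^K_k(\gamma)=\bigoplus_{\substack{0<\beta^1<\cdots<\beta^k<\gamma\\ \beta^j\in K}}U_{\gamma-\beta^k}\otimes\cdots\otimes U_{\beta^2-\beta^1}\otimes U_{\beta^1},\qquad B^K_0(\gamma)=U_\gamma.
\]
The differential is the alternating sum of the products of adjacent factors.
We write $B^q(\gamma)$ when $K=\{q>0\}$.

\begin{theorem}\label{thm:exact}
If $q$ is a quadric with $q(0)\le0$ and $q(\gamma)\le0$, then $H_k(B^q(\gamma))=0$ for all $k>0$.
\end{theorem}

Before the proof we record a property of the graded $U$-module
\[
T^q:=U\Big/\sum_{q(\beta)>0}UU_\beta.
\]
Its relations have degrees in $\{q>0\}$, so $H_1(\fn,T^q)$ is concentrated in those degrees.
Suppose $q(0)=0$, fix $i\in I$, and define $a\in\RR$ by $q(t\alpha_i)=2d_it(t+a)$.
Then
\begin{equation}\label{eq:string}
\text{on each coset of $\ZZ\alpha_i$, $q(\beta)$ is a strictly increasing function of $|a+\beta_i|$.}
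\end{equation}

\begin{lemma}\label{lem:parabolic}
Suppose $a\le0$ and put $n=\lceil a\rceil$.
Then $T^q$ extends to an integrable $\fp_i$-module in which $\alpha_i^\vee$ acts in degree $\beta$ by $n+\beta_i$.
It is the largest such module which is supported in $\{q\le0\}$ and generated by a vector of degree $0$ killed by $f_i$.
\end{lemma}
\begin{proof}
As $q((1-n)\alpha_i)>0$, the module $T^q$ is a quotient of $F=U/Ue_i^{1-n}$.
This is the integrable $\fp_i$-module induced from the irreducible $\fsl_2$-module of lowest weight $n$.
Decompose $F$ into graded irreducible $\fsl_2$-modules, and let $X$ be the sum of those which meet $\{q>0\}$.
Since $a\le n$, \eqref{eq:string} shows that on each irreducible summand $q$ is largest at the lowest weight vector.
So the kernel of $F\to T^q$ is $UX=U(\fu_i)X$, which is a $\fp_i$-submodule.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
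We use induction on $\hgt\gamma$, for all quadrics at once.
There is nothing to prove in height one.

\emph{Step 1: changing the quadric.}
Let $q_0,q_1$ satisfy the hypothesis, and suppose that $q_0(\beta)>0$ implies $q_1(\beta)>0$ for $0<\beta<\gamma$.
We claim that $H_k(B^{q_0}(\gamma))\to H_k(B^{q_1}(\gamma))$ is injective for $k=1$ and bijective for $k\ge2$.

Subtract a small constant from both quadrics, so that neither vanishes on $[0,\gamma]$, and add a small generic affine function to $q_0$.
The complexes do not change.
Along $q_t=(1-t)q_0+tq_1$, points of $[0,\gamma]$ now enter $\{q_t>0\}$ one at a time and never leave.
If $\beta$ enters at time $t$, the quotient of the new complex by the old one is
\[
B^{q_t(\beta+\,\cdot\,)}(\gamma-\beta)\otimes B^{q_t}(\beta),
\]
shifted up by one.
Since $q_t(\beta)=0$, by induction its homology lies in degree one.
The long exact sequence gives the claim.

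Comparing $q$ with $q$ minus a large constant shows that $H_k(B^q(\gamma))=0$ for $k\ge2$.
It remains to treat $H_1$.
By the claim we may add to $q$ an affine function of $\hgt\beta$ which is non-negative on $[0,\gamma]$.
So we assume from now on that $q(0)=q(\gamma)=0$.

\emph{Step 2: Lie algebra homology.}
Consider the complex $\mathbb T$ of free graded $U$-modules with
\[
\mathbb T_k=\bigoplus_{\substack{0<\beta^1<\cdots<\beta^k\\ q(\beta^j)>0}}U\otimes U_{\beta^k-\beta^{k-1}}\otimes\cdots\otimes U_{\beta^1}.
\]
It has $H_0(\mathbb T)=T^q$.
Its component of degree $\beta>0$ is $B^q(\beta)$ if $q(\beta)\le0$, and is the cone of an identity map otherwise.
By induction its higher homology vanishes in degrees $\beta<\gamma$.
Also $\kk\otimes_U\mathbb T$ vanishes in degree $\gamma$.
The hyperhomology spectral sequence therefore gives
\begin{equation}\label{eq:H2}
H_1(B^q(\gamma))\cong H_2(\fn,T^q)_\gamma.
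\end{equation}
The same argument applies in smaller heights.
So for any quadric $q'$ with $q'(0)=0$,
\begin{equation}\label{eq:IH}
H_k(\fn,T^{q'})_\beta=0\quad\text{if $k\le2$, $\beta>0$, $q'(\beta)\le0$, and $\hgt\beta<\hgt\gamma$.}
\end{equation}

\emph{Step 3: antidominant $\gamma$.}
We may assume that $\gamma$ has support $I$.
Suppose first that $I$ is disconnected, and write $\fn=\fn'\oplus\fn''$ and $\gamma=\gamma'+\gamma''$ accordingly.
Then $q(\beta'+\beta'')=q(\beta')+q(\beta'')$, so $T^q$ is the tensor product of the corresponding modules for $\fn'$ and $\fn''$.
One of $q(\gamma')$, $q(\gamma'')$ is at most zero.
Hence \eqref{eq:H2} vanishes by \eqref{eq:IH} and the K\"unneth formula.

Suppose that $I$ is connected, and put $q_1(\beta)=-(\beta,\gamma-\beta)$.
By Lemma~\ref{lem:kac}, $q_1$ is positive for $0<\beta<\gamma$, except in affine type at the multiples $j\delta$ of the null root, where $q$ vanishes too.
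By Step 1 we may assume $q=q_1$.
Each complex $B^{q_1}(j\delta)$ with $j\delta<\gamma$ is acyclic: its higher homology vanishes by induction, and its $H_0$ vanishes because $q_1(\alpha_i)>0$ for all $i$.
Filtering by the number of exceptional points in a chain, we find that $B^{q_1}(\gamma)\to B^Q(\gamma)$ is a quasi-isomorphism.
The target is the reduced bar complex of $U$ shifted by one, so its $H_1$ is $H_2(\fn,\kk)_\gamma=0$.

\smallskip
In the remaining case $\gamma_i>0$ for some $i$.
Define $a$ as above and put $b=a+\gamma_i$.
The anti-automorphism of $U$ fixing each $e_j$ identifies $B^q(\gamma)$ with the complex for $q(\gamma-\,\cdot\,)$, and this replaces $(a,b)$ by $(-b,-a)$.
We may thus assume $b>0$.
For an integrable $\fp_i$-module $X$, put $Y_k=H_k(\fu_i,X)$.
These are integrable $\fsl_2$-modules, and the Hochschild-Serre spectral sequence gives
\begin{equation}\label{eq:HS}
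H_k(\fn,X)_\beta\cong(Y_k/e_iY_k)_\beta\oplus(\ker e_i|_{Y_{k-1}})_{\beta-\alpha_i}.
\end{equation}

\emph{Step 4: the case $a\le0<b$.}
Apply \eqref{eq:HS} to $X=T^q$, using Lemma~\ref{lem:parabolic}.
Put $\epsilon=\lceil a\rceil-a\in[0,1)$.
In degree $\gamma$ the coroot acts by the positive integer $m=b+\epsilon$.
So the first summand of $H_2(\fn,T^q)_\gamma$ vanishes, and the second vanishes if $m=1$.
If $m\ge2$, the second is isomorphic to $(Y_1/e_iY_1)_{\gamma'}\subset H_1(\fn,T^q)_{\gamma'}$, where $\gamma'=\gamma-(m-1)\alpha_i$.
But $|a+\gamma'_i|=m-2+\epsilon<b$, so $q(\gamma')<0$ and this space vanishes.

\emph{Step 5: the case $0<a<b$.}
Put $T=T^q$ and $n=\lfloor a\rfloor$, and let $\alpha_i^\vee$ act in degree $\beta$ by $n+\beta_i$.
The corresponding reflection of $Q$ is $r\beta=s_i\beta-n\alpha_i$.
When $n+\beta_i\le0$, let $V[\beta]$ be the irreducible $\fsl_2$-module with degrees $\beta,\beta+\alpha_i,\dots,r\beta$, on which $\fu_i$ acts by zero.

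The generator of $T$ is killed by $e_i$, so $T$ is finite-dimensional on each coset of $\ZZ\alpha_i$.
Only finitely many cosets affect homology in degrees up to $\gamma$.
We may therefore pass to finite-dimensional quotients of $T$ and $\fu_i$, and use induction from the Borel to the minimal parabolic of the resulting algebraic group.
Put $\cD_kT=(R^k\mathrm{ind}\,T^*)^*$.
We use the following standard facts \cite[I.4.5, II.5.2]{Jan03}:
\begin{itemize}
\item $\cD_0$ is left adjoint to restriction from integrable $\fp_i$-modules, and $\cD_k=0$ for $k\ge2$;
\item if $V[\beta]$ is an $\fsl_2$-constituent of $\cD_1T$, then $T_{\beta-\alpha_i}\ne0$;
\item there is a spectral sequence $\Ext^j_{\fp_i}(\cD_kT,V[\beta])\Rightarrow\Ext^{j+k}_\fn(T,V[\beta])$.
\end{itemize}
Here extensions are graded, and those over $\fp_i$ are integrable.
By \eqref{eq:HS} we have $\Ext^j_{\fp_i}(X,V[\beta])=\Hom_{\fsl_2}(Y_j,V[\beta])=H_j(\fn,X)_\beta^*$.
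We thus obtain an exact sequence
\begin{equation}\label{eq:five}
\Ext^1_\fn(T,V[\beta])\to H_0(\fn,\cD_1T)_\beta^*\to H_2(\fn,\cD_0T)_\beta^*\to\Ext^2_\fn(T,V[\beta])\to H_1(\fn,\cD_1T)_\beta^*.
\end{equation}

We identify $\cD_0T$.
It is generated under $f_i$ by the image of $T$, so the highest degree of each of its $\fsl_2$-constituents is a degree of $T$.
Since $a\ge n$, that is where $q$ is largest on the constituent.
Hence $\cD_0T$ is supported in $\{q\le0\}$.
By adjunction it is the largest integrable $\fp_i$-module so supported which is generated by a vector of degree $0$ killed by $e_i$.
Supports of integrable modules are $r$-invariant.
Lemma~\ref{lem:parabolic}, applied to $q\circ s_i$, now shows that $\cD_0T$ is $T^{q\circ s_i}$ with its generator placed in degree $-n\alpha_i$.

Call $\beta$ good if $\beta\le r\gamma$ and $V[\beta]$ is supported in $\{q\le0\}$.
For good $\beta$ the first term of \eqref{eq:five} vanishes.
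So does the middle term, by \eqref{eq:IH}, because $\beta+n\alpha_i\le s_i\gamma<\gamma$ and $q(s_i(\beta+n\alpha_i))=q(r\beta)\le0$.
Hence $H_0(\fn,\cD_1T)_\beta=0$.

It follows that $\cD_1T$ vanishes in all degrees $\beta\le r\gamma$.
Indeed, let $\beta$ be a minimal counterexample.
Then $H_0(\fn,\cD_1T)_\beta\neq0$ and $V[\beta]$ is a constituent of $\cD_1T$, so $q(\beta-\alpha_i)\le0$.
By \eqref{eq:string} and $a-n<1$, this makes $\beta$ good, a contradiction.

Finally $r\gamma$ is good, so \eqref{eq:five} gives $\Ext^2_\fn(T,V[r\gamma])=0$.
The highest line $\kk_\gamma$ is an $\fn$-submodule of $V[r\gamma]$, and $\Ext^1_\fn(T,V[r\gamma]/\kk_\gamma)=0$ because the quotient is supported in $\{q\le0\}$.
Therefore $H_2(\fn,T)_\gamma^*=\Ext^2_\fn(T,\kk_\gamma)=0$.
\end{proof}

When $\gamma\in\Gamma$, the points on the sphere itself may be added to $K$.

\begin{corollary}\label{cor:exact}
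Let $\gamma\in\Gamma$, let $|\mu+\gamma|^2=|\mu|^2$, and put $K=\{\beta:|\mu+\beta|^2\ge|\mu|^2\}$.
Then $H_k(B^K(\gamma))=0$ for $k>0$, and $\dim H_0(B^K(\gamma))=m_\gamma(\mu)$.
\end{corollary}
\begin{proof}
For small $t>0$, the quadric $(1-t)\big(|\mu+\beta|^2-|\mu|^2\big)-t(\beta,\gamma-\beta)$ vanishes at $0$ and $\gamma$.
By Lemma~\ref{lem:kac}, it is positive at $0<\beta<\gamma$ exactly when $\beta\in K$.
Apply Theorem~\ref{thm:exact}, and note that \eqref{eq:m} is the Euler characteristic.
\end{proof}

\section{Balanced modules}\label{sec:balanced}

We now fix $N$ and put $P_N=\{\mu\in P:|\mu|^2=N\}$.
A $P$-graded $U$-module $V$ is \newword{bounded} if its weights have norm at most $N$.
Its \newword{top} is then $V^\tp:=\bigoplus_{\mu\in P_N}V_\mu$.

\subsection{Passing to the top}\label{sec:top}
For $\mu\in P_N$, let $T(\mu)$ be the module $T^q$ for $q(\beta)=|\mu+\beta|^2-N$, with its generator placed in weight $\mu$.
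Here $a=\mu_i$, so by Lemma~\ref{lem:parabolic}
\begin{equation}\label{eq:integrable}
T(\mu)\text{ is an integrable $\fp_i$-module whenever }\mu_i\le0.
\end{equation}
Let $\cC$ be the linear category with object set $P_N$ and morphism spaces
\[
\cC(\mu,\nu):=T(\mu)_\nu=U_{\nu-\mu}\Big/\sum_{|\eta|^2>N}U_{\nu-\eta}U_{\eta-\mu}.
\]
The top of a bounded module is a $\cC$-module.
Given a $\cC$-module $M=\bigoplus M_\mu$ and $u\in U_\beta$, we write $\Phi(u)$ for the operator which acts on $M_\mu$ by the class of $u$ if $\mu+\beta\in P_N$, and by zero otherwise.
The module axiom then reads
\begin{equation}\label{eq:axiom}
\Phi(vu)=\Phi(v)\Phi(u)\ \text{ on }M_\mu,\quad\text{for }u\in U_\beta\text{ with }|\mu+\beta|^2\ge N.
\end{equation}

When $\mu_i=-m\le0$, put $\sigma_i=e_i^m/m!\in\cC(\mu,s_i\mu)$.
A $\cC$-module is \newword{balanced} if all the $\sigma_i$ act invertibly.
The top of a bounded representation is balanced, by $\fsl_2$-theory.
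The converse is proved by gluing the actions of the minimal parabolics, as in \cite{CPS78}.

\begin{proposition}\label{prop:top}
The functor $V\mapsto V^\tp$ from bounded representations to balanced modules has a left adjoint $\Ind$, and $\Ind(M)^\tp=M$.
It induces a bijection from irreducible bounded representations with non-zero top to simple objects in the category of balanced modules.
\end{proposition}
\begin{proof}
Put $\Ind(M)=\big(\bigoplus_\mu T(\mu)\big)\otimes_\cC M$.
This bounded $U$-module has top $M$, and $\Ind$ is left adjoint to taking tops of bounded $U$-modules.

Fix $i$ and let $X=\bigoplus_{\mu_i\le0}T(\mu)\otimes_\kk M_\mu$, which is an integrable $\fp_i$-module.
As $M$ is balanced, $X^\tp\to M$ is onto.
If $Z$ is its kernel, then $\Ind(M)=X/UZ$.
Since $\sigma_i$ is bijective on $X^\tp$ and on $M$, it is bijective on $Z$.
So $UZ$ is generated by the spaces $Z_\mu$ with $\mu_i\le0$.
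These are killed by $f_i$, because $|\mu-\alpha_i|^2>N$.
Thus $UZ$ is $f_i$-stable and $\Ind(M)$ is an integrable $\fp_i$-module.
This holds for every $i$, so by Lemma~\ref{lem:serre} $\Ind(M)$ is a representation and the adjunction holds over $\fg$.

If $M$ is simple, every proper subrepresentation of $\Ind(M)$ has zero top.
So $\Ind(M)$ has a unique irreducible quotient, and its top is $M$.
Conversely, let $V$ be irreducible and let $M\subset V^\tp$ be a non-zero balanced submodule.
Then $\Ind(M)\to V$ is onto, so $M=V^\tp$.
\end{proof}

Let $J\subset I$ be of finite type, and let $\mu^\circ$ be the $J$-antidominant element of $W_J\mu$.
By the Verma identities \cite[39.3.7]{Lus93}, all composites of morphisms $\sigma_j$, $j\in J$, which lead from $\mu^\circ$ to $\mu$ are equal.
The same holds for composites from $\mu$ to its $J$-dominant conjugate.
On a balanced module let $s_i$ act by $\sigma_i$ or by its inverse, according to the sign of $\mu_i$.
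Taking $J$ of rank two shows that the braid relations hold, so we obtain an action of $W$ as in (a).

For any $J\subset I$ one can repeat these definitions using only the $e_j$ with $j\in J$.
When $J$ is connected and affine, a \newword{loop structure} on $M$ is a balanced module structure for $J$ in this sense.
Its operators are the $\Phi(u)$ with $u$ supported on $J$.

\subsection{Moves}
By a \newword{pair} we mean $p=(\mu,\nu)\in P_N\times P_N$ whose difference $\gamma=\nu-\mu$ lies in $Q$.
Its height is $\hgt\gamma$.
Note that $\cC(p)=0$ unless $\gamma\in Q_+$.
Let $\cC^\dec(p)\subset\cC(p)$ be the span of the proper composites, meaning those through an object $\eta$ with $\mu<\eta<\nu$.
For the rest of the section, $M$ is a $P_N$-graded space with an action of $W$ as in (a), and $M(p):=\Hom(M_\mu,M_\nu)$.

Fix $i$.
Write $\mu^-$ (resp.\ $\mu^+$) for the element of $\{\mu,s_i\mu\}$ whose $i$-th coordinate is non-positive (resp.\ non-negative).
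An \newword{$i$-move} is a passage between two of the pairs
\[
(\mu^-,\nu^-),\qquad(\mu^-,\nu^+),\qquad(\mu^+,\nu^+).
\]
Composition with $\sigma_i$ gives isomorphisms
\begin{equation}\label{eq:move}
\cC(\mu^-,\nu^-)\xrightarrow{\ \sim\ }\cC(\mu^-,\nu^+)\xleftarrow{\ \sim\ }\cC(\mu^+,\nu^+).
\end{equation}
The first is bijective by \eqref{eq:integrable}.
The second reduces to the first, because the anti-automorphism of $U$ gives $\cC(\mu,\nu)\cong\cC(-\nu,-\mu)$.
So a move from $p$ to $p'$ identifies $\cC(p)$ with $\cC(p')$.
It also identifies $M(p)$ with $M(p')$, by means of $s_i$.

The differences of the two outer pairs are exchanged by $s_i$, and the middle pair is higher than any outer pair distinct from it.
Hence $p$ admits an $i$-move which lowers the height if and only if $\gamma_i>0$.
A non-trivial $i$-move which preserves the height requires $\gamma_i=0$, and it replaces $p$ by $(s_i\mu,s_i\nu)$.

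Let $J$ be of finite type.
A $J$-move is a $j$-move with $j\in J$.
We call $p$ \newword{$J$-admissible} if no positive root $\beta$ supported on $J$ satisfies $(\mu,\beta)>0>(\nu,\beta)$.
This property is preserved on passing to $(s_j\mu,s_j\nu)$ when $j\in J$ and $\mu_j\nu_j\ge0$.

\begin{lemma}\label{lem:holonomy}
A closed sequence of $J$-moves starting at a $J$-admissible pair $p$ induces the identity on $\cC(p)$ and on $M(p)$.
\end{lemma}
\begin{proof}
Let $\bar p$ consist of the $J$-antidominant conjugate of $\mu$ and the $J$-dominant conjugate of $\nu$.
Composing with morphisms $\sigma_j$ on both sides gives canonical maps $\cC(p')\to\cC(\bar p)$ for all $p'\in W_J\mu\times W_J\nu$, and these commute with $J$-moves.
For the first claim it therefore suffices to join $p$ to $\bar p$ by $J$-moves, since then $\cC(p)\to\cC(\bar p)$ is bijective.
While some $\mu_j>0$, admissibility gives $\nu_j\ge0$ and we reflect both weights.
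Once $\mu$ is antidominant we reflect $\nu$ alone.

For the second claim, the stabilizer of a weight in $W_J$ is conjugate to a subgroup generated by simple reflections.
By (a), it acts trivially on the weight space.
\end{proof}

\begin{lemma}\label{lem:confluence}
Let $p$ have height $h$ and difference $\gamma\in Q_+$, with $\gamma_i>0$ and $\gamma_j\ge0$.
Then $J=\{i,j\}$ is of finite type and $p$ is $J$-admissible.
If two pairs of height less than $h$ are reached from $p$ by $J$-moves which never raise the height, then they are joined by $J$-moves through pairs of height less than $h$.
\end{lemma}
\begin{proof}
The case $i=j$ is clear.
Otherwise $2[\gamma:\alpha_i]>|a_{ij}|[\gamma:\alpha_j]$ and $2[\gamma:\alpha_j]\ge|a_{ji}|[\gamma:\alpha_i]$, whence $a_{ij}a_{ji}<4$.
The pair $p$ is admissible because $\gamma$ is $J$-dominant.

A $k$-move, $k\in J$, which does not raise the height preserves admissibility.
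Indeed, the only case left to check is that of an admissible pair with $\mu_k<0<\nu_k$.
Admissibility at the other simple root shows that $\mu$ is $J$-antidominant or $\nu$ is $J$-dominant.
So one of $(\mu,s_k\nu)$ and $(s_k\mu,\nu)$ is admissible, and hence both are.

Starting from the two given pairs, lower the height by $J$-moves as long as possible.
In each case we reach an admissible pair $(\mu',\nu')$ with $J$-antidominant difference.
Then $(\mu',\beta)(\nu',\beta)\ge0$ for all roots $\beta$ supported on $J$, so $\mu'$ and $\nu'$ lie in a common closed chamber of $W_J$.
The two final pairs are therefore conjugate under the diagonal action of some $w\in W_J$.
Their differences are both antidominant, so they are equal, and $w$ is a product of simple reflections fixing this difference.
These reflections are height-preserving moves.
\end{proof}

For $h\ge1$, a \newword{partial action} below $h$ is a family of linear maps $\Phi:\cC(p)\to M(p)$, for all pairs of height less than $h$, which respects identities, composition, and moves.
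Given one, and a pair $p$ of height $h$, we call $\phi:\cC(p)\to M(p)$ \newword{multiplicative} if $\phi(yx)=\Phi(y)\Phi(x)$ for all proper composites $yx$.

\begin{lemma}\label{lem:transport}
Consider a move from a pair $p$ of height $h$ to a pair $p'$ of height at most $h$.
Let $\phi':\cC(p')\to M(p')$ be $\Phi$ if $p'$ is lower than $p$, and any multiplicative map otherwise.
Then the corresponding map $\phi:\cC(p)\to M(p)$ is multiplicative.
Moreover, a height-preserving move identifies $\cC^\dec(p)$ with $\cC^\dec(p')$.
\end{lemma}
\begin{proof}
Let the move be an $i$-move, with $p'\neq p$.
Then $p'$ is $(\mu^-,\nu^-)$ or $(\mu^+,\nu^+)$.
The two cases are symmetric and we treat the first.

For each $\eta$ let $\sigma_\eta\in\cC(\eta^-,\eta)$ be $\sigma_i$ or the identity.
By \eqref{eq:move} there is a functor $F:\cC\to\cC$ with $F\eta=\eta^-$, determined by $\sigma_\zeta\,F(x)=x\,\sigma_\eta$ for $x\in\cC(\eta,\zeta)$.
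It induces our move on $\cC(p)$.
Identify $M_\eta$ with $M_{\eta^-}$ by means of $s_i$.
Then
\begin{equation}\label{eq:F}
\Phi(Fx)=\Phi(x)\quad\text{whenever both heights are less than }h.
\end{equation}
Indeed, this is compatibility with a move unless $\eta_i>0>\zeta_i$.
In that case $Fx=x\sigma_i$, and $\Phi(\sigma_i)=s_i$ because $\sigma_i$ is obtained from an identity morphism by a move.

Let $yx$ be a proper composite through $\eta$, so that $\phi(yx)=\phi'(Fy\,Fx)$.
The degrees of $x$ and $Fx$ differ by a multiple of $\alpha_i$.
So if $Fx$ has degree outside $Q_+$, it is zero and lower than $x$.
Then $\Phi(x)=0$ by \eqref{eq:F}, and both $\phi(yx)$ and $\Phi(y)\Phi(x)$ vanish.
The same applies to $y$.
If both degrees lie in $Q_+$ and have height less than $h$, then $\phi'(Fy\,Fx)=\Phi(Fy)\Phi(Fx)$ and \eqref{eq:F} applies.

In the remaining case $p'$ has height $h$, so $\mu_i=\nu_i>0$, and $\eta^-$ equals $\mu^-$ or $\nu^-$.
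Since $\mu<\eta<\nu$, this forces $\eta=\nu^-$, and we may take $y=\sigma_i$.
Then $F(yx)=x\sigma_i$ is a proper composite, and $\phi'(x\sigma_i)=\Phi(x)\Phi(\sigma_i)$ gives the claim.

When the heights agree, in each case $F(yx)$ was zero or a proper composite.
This and the symmetric case prove the last statement.
\end{proof}

\section{Marked Weyl group modules}\label{sec:marked}

Informally, moves express every morphism of $\cC$ through morphisms of antidominant degree.
Corollary~\ref{cor:exact} says that in a degree $\gamma\in\Gamma$ there are new generators but no new relations.
We first choose the generators.

Let $\gamma\in\Gamma$ have support $J$, and let $p=(\mu,\mu+\gamma)$ be a pair.
By Corollary~\ref{cor:exact}, $\cC^\dec(p)$ has codimension $m_\gamma(\mu)$ in $\cC(p)$.
As subquotients of $U_\gamma$, both spaces depend only on $(\mu_j)_{j\in J}$.

There are two kinds of index $i$ with $\gamma_i=0$.
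If $i\notin J$, then $i$ is orthogonal to $J$, and the height-preserving $i$-move is induced by the identity of $U_\gamma$.
The other such indices form a proper subset $J_0\subset J$.
The restriction of $\gamma$ to a component of $J_0$ pairs non-negatively with the coroots of that component, and positively with one of them since $J$ is connected.
So $J_0$ is of finite type \cite[Theorem 4.3]{Kac90}.
The pair $p$ is $J_0$-admissible, and an element of $W_{J_0}$ which fixes $(\mu_j)_{j\in J}$ fixes $p$.

By Lemmas~\ref{lem:holonomy} and~\ref{lem:transport} we can therefore choose elements
\[
u_{\gamma,k}(\mu)\in\cC(\mu,\mu+\gamma),\qquad1\le k\le m_\gamma(\mu),
\]
which form a basis modulo $\cC^\dec$, depend only on $(\mu_j)_{j\in J}$, and correspond under height-preserving moves.
We fix such a choice.

Let $M$ be balanced.
It has an action of $W$ and, by restriction, a loop structure for each connected affine subdiagram.
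Let $x_{\gamma,k}$ act on $M_\mu$ by $u_{\gamma,k}(\mu)$.
By our choice it commutes with $s_i$ when $\gamma_i=0$.
Suppose $u'\in U_{\beta'}$ and $u''\in U_{\beta''}$ have orthogonal supports.
On $M_\mu$, both $\Phi(u')\Phi(u'')$ and $\Phi(u'')\Phi(u')$ equal $\Phi(u'u'')$ if $\mu+\beta'$ and $\mu+\beta''$ lie in $P_N$, and both vanish otherwise.
So $M$ is a marked $W$-module.

By Proposition~\ref{prop:top}, the following result implies Theorem~\ref{thm:classification}.

\begin{theorem}\label{thm:equivalence}
This construction is an isomorphism from the category of balanced modules to the category of marked $W$-modules of norm $N$.
\end{theorem}
\begin{proof}
Let $M$ be a marked $W$-module.
By induction on $h$ we construct a partial action $\Phi$ below $h$ with the following properties.
\begin{enumerate}[(i)]
\item It sends $u_{\gamma,k}(\mu)$ to $x_{\gamma,k}$, and it agrees with the given loop structures.
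\item If $u$ is supported on $J$, then $\Phi(u)$ is given on $M_\mu$ by a noncommutative polynomial in the operators (a)--(c) supported on $J$.
This polynomial depends only on $u$ and $(\mu_j)_{j\in J}$.
\end{enumerate}
For $h=1$ there are only identity morphisms to consider.
Let $p=(\mu,\nu)$ have height $h$ and difference $\gamma\in Q_+$.
We must define a multiplicative map on $\cC(p)$, compatibly with all moves which do not raise the height.
Property (ii) will be evident from the formulas.
Put $q(\beta)=|\mu+\beta|^2-N$.

\emph{Case 1: $\gamma$ is not antidominant.}
Choose $i$ with $\gamma_i>0$; it lies in the support of $\gamma$.
Choose an $i$-move which lowers the height, and use it to transport $\Phi$ to $p$.
The result is multiplicative by Lemma~\ref{lem:transport}.

Consider a $j$-move from $p$ which does not raise the height, so that $\gamma_j\ge0$.
If it preserves the height, follow it by a lowering $i$-move.
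By Lemma~\ref{lem:confluence}, the pair so reached is joined to our chosen lower pair by $\{i,j\}$-moves below height $h$, and $\Phi$ respects those moves.
By Lemma~\ref{lem:holonomy} the two transports to $p$ agree.
Applied first to lowering $j$-moves, this shows that the definition is independent of all choices.
Applied to the others, it shows that the definition respects height-preserving moves.
If $\gamma$ is supported on an affine subdiagram $J$, then (i) holds because the loop structure respects $j$-moves for $j\in J$.

\smallskip
In the other cases $\gamma$ is antidominant, so only height-preserving moves are at issue.

\emph{Case 2: $\gamma\in\Gamma$.}
Let $K=\{q\ge0\}$ and define
\[
\psi:B_1^K(\gamma)\to M(p),\qquad\psi(v\otimes u)=\Phi(v)\Phi(u)|_{M_\mu}.
\]
For $w\otimes v\otimes u\in B_2^K(\gamma)$, equation \eqref{eq:axiom} in lower heights gives
\[
\psi(wv\otimes u)=\Phi(w)\Phi(v)\Phi(u)|_{M_\mu}=\psi(w\otimes vu).
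\]
So $\psi$ kills boundaries.
By Corollary~\ref{cor:exact} it factors through the image of $B_1^K(\gamma)$ in $U_\gamma$.
It vanishes on the summands with $q(\beta)>0$, so it descends to $\cC^\dec(p)$.
Extend it to $\cC(p)$ by $u_{\gamma,k}(\mu)\mapsto x_{\gamma,k}$.
This is the unique multiplicative map satisfying (i).
Its transport along a height-preserving $i$-move is multiplicative by Lemma~\ref{lem:transport}, and satisfies (i) because $s_i$ commutes with $x_{\gamma,k}$.
Compatibility with moves follows from uniqueness.

\emph{Case 3: $\gamma$ has connected support $J$ and $|\gamma|^2=0$.}
Then $J$ is affine, and we define $\Phi$ by the loop structure.
It is multiplicative by (i) in lower heights.
It respects $i$-moves for $i\in J$ because the loop structure is balanced.
It respects them for $i$ orthogonal to $J$ because $s_i$ commutes with the loop structure.

\emph{Case 4: $\gamma$ has disconnected support.}
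Write $\gamma=\gamma'+\gamma''$ with non-empty orthogonal supports $J'$ and $J''$.
Below, primed and doubly primed symbols are supported on $J'$ and $J''$ respectively.
We have $q(\beta'+\beta'')=q(\beta')+q(\beta'')$, and likewise for any other base weight.
By (ii) and the relations of a marked module, $\Phi(u')$ commutes with $\Phi(u'')$.

In heights less than $h$ we have
\begin{equation}\label{eq:product}
\Phi(u'u'')=\Phi(u')\Phi(u'').
\end{equation}
Indeed, both sides vanish unless $q(\beta')+q(\beta'')=0$.
In that case one of the two summands is non-negative, and \eqref{eq:axiom} applies.
Since $U_\gamma=U_{\gamma'}\otimes U_{\gamma''}$, we may take \eqref{eq:product} as the definition in degree $\gamma$.

To see that this descends to a multiplicative map on $\cC(p)$, we verify \eqref{eq:axiom} for $u=u'u''$ and $v=v'v''$ of non-zero degrees.
It becomes
\[
\Phi(v'u')\Phi(v''u'')=\Phi(v')\Phi(u')\Phi(v'')\Phi(u'')\quad\text{on }M_\mu,\qquad\text{for }q(\beta')+q(\beta'')\ge0.
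\]
If $q(\beta')=q(\beta'')=0$, this holds by induction.
Otherwise one of the two is positive and both sides vanish.

Finally suppose $\gamma_i=0$.
As $\gamma'$ and $\gamma''$ are antidominant, $\gamma'_i=\gamma''_i=0$.
If $q(\gamma')\ne0$, then one of $q(\gamma')$, $q(\gamma'')$ is positive and $\cC(p)=0$.
Otherwise $\cC(p)$ is spanned by proper composites $u'u''$.
The height-preserving $i$-move acts on such a composite by moving each factor, so compatibility follows by induction.

\smallskip
This completes the construction of a $\cC$-module structure on $M$.
It respects moves, so $\sigma_i$ acts by $s_i$ and $M$ is balanced.
By (i) it induces the given marking.
Any balanced structure inducing that marking is multiplicative and respects moves, so it obeys the same four formulas and coincides with ours.
By (ii), a map of marked modules is a map of $\cC$-modules.
\end{proof}

\begin{remark}\label{rem:affine}
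Proposition~\ref{prop:top}, applied to a Levi subalgebra, describes loop structures in familiar terms.
Suppose $J$ is untwisted, with null root $\delta$.
On weights of non-zero level a loop structure is just the action of $W_J$.
Let $\lambda$ have level zero, and let its finite part be dominant with coordinates $m_j$.
By the description of global Weyl modules in \cite{CP01}, a loop structure on the weights $W_J\lambda+\ZZ\delta$ amounts to a graded module over
\[
\bigotimes_j\kk[z_{j,1}^{\pm1},\dots,z_{j,m_j}^{\pm1}]^{S_{m_j}}.
\]
For $A_1^{(1)}$ the variables are the parameters $\mathbf a$ of \cite[Section 4]{RSW19}.
We do not use this description.
\end{remark}

\begin{remark}
If there are no affine subdiagrams, we may set every $x_{\gamma,k}$ equal to zero.
So each irreducible representation of the stabilizer $W_\lambda$ on which reflections act trivially is the longest weight space of an irreducible representation of $\wh G$.
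\end{remark}

\section{Wild families}\label{sec:wild}

To apply Theorem~\ref{thm:equivalence} in all types we need one marked module to start from.
We obtain it from vertex operators.

\subsection{Fock representations}
In symmetric type the next result follows from the lattice construction of \cite{FK80,Bor86}.
The version below replaces the usual contractions by the polynomials which define quiver Hecke algebras.
It is modeled on the action of Kac-Moody algebras on centers of 2-representations \cite{BHLW17}.

\begin{proposition}\label{prop:fock}
For every $N$ there is a bounded representation with finite-dimensional weight spaces in which each $\mu\in P_N$ has multiplicity one.
\end{proposition}
\begin{proof}
Let $\Lambda$ be the polynomial ring on variables $b_{j,k}$ of degree $d_jk$, for $j\in I$ and $k\ge1$.
Put $b_j(w)=1+\sum_kb_{j,k}w^k$.
Define power series in $w$ by
\[
R_{ij}(z,w)=\begin{cases}(1-w/z)^2&\text{if $i=j$;}\\(1+z^{a_{ij}}w^{-a_{ji}})^{-1}&\text{if $a_{ij}<0$;}\\1&\text{if $a_{ij}=0$.}\end{cases}
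\]
Let $\tau_i(z)$ be the $\kk[z^{-1}]$-algebra automorphism of $\Lambda[z^{-1}]$ which sends $b_j(w)$ to $R_{ij}(z,w)b_j(w)$.
These automorphisms commute with one another.
On $\bigoplus_{\lambda\in P}\Lambda e^\lambda$, let $e_i$ and $f_i$ be the coefficients of $z^{-1}$ in $E_i^+(z)$ and $E_i^-(z)$, where
\[
E_i^\pm(z)(g\,e^\lambda)=z^{\pm\lambda_i}\,b_i(z)^{\pm1}\,\tau_i(z)^{\pm1}(g)\,e^{\lambda\pm\alpha_i}.
\]
Since $d_ia_{ij}=d_ja_{ji}$, these operators preserve $|\lambda|^2+2\deg g$.
The subspace where this quantity equals $N$ has the required weights and multiplicities.
Its weights have bounded norm, so $e_i$ and $f_i$ are locally nilpotent on it.

By Lemma~\ref{lem:serre} it remains to compute $[e_i,f_j]$.
Put
\[
X(z,w)=z^{\lambda_i}w^{-\lambda_j}\,b_i(z)\,b_j(w)^{-1}\,\tau_i(z)\tau_j(w)^{-1}(g).
\]
Then
\[
[E_i^+(z),E_j^-(w)](g\,e^\lambda)=\Big(z^{-a_{ij}}R_{ij}(z,w)^{-1}-w^{-a_{ji}}R_{ji}(w,z)^{-1}\Big)X(z,w)\,e^{\lambda+\alpha_i-\alpha_j}.
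\]
For $i\ne j$ the factor in parentheses is zero.
For $i=j$ it is the difference of the two expansions of $(z-w)^{-2}$, so the coefficient of $z^{-1}$ is
\[
\partial_zX(z,w)\big|_{z=w}=\lambda_iw^{-1}g+\frac{b_i'(w)}{b_i(w)}\,g+g',\qquad g'\in w^{-2}\Lambda[w^{-1}].
\]
Its coefficient of $w^{-1}$ is $\lambda_ig$, as required.
\end{proof}

\subsection{The trichotomy}
The algebra $\bfA_\lambda$ is the $\lambda$-weight space of the largest quotient of $U(\fg)\otimes_{U(\fh)}\kk_\lambda$ which is bounded by $N=|\lambda|^2$.
That quotient is integrable and represents the exact functor $V\mapsto V_\lambda$ on bounded representations.
This gives the bijection stated in the introduction.
Lifts of Weyl group elements to automorphisms of $\fg$ give $\bfA_{w\lambda}\cong\bfA_\lambda$.

We first locate degrees with many generators and then show that they produce free quotients.

\begin{lemma}\label{lem:many}
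Let the Dynkin diagram be connected of indefinite type, and let $r\ge1$.
Consider the weights $\mu$ for which $m_\gamma(\mu)>r$ for some $\gamma\in\Gamma$ with support $I$ and with $\gamma_i<0$ for all $i$.
Such weights exist, and every ray outside the closures of the Tits cone and its opposite is a limit of rays through their $W$-conjugates.
\end{lemma}
\begin{proof}
Let $C$ be the convex cone spanned by the positive imaginary roots.
It is $W$-stable, and it contains the non-empty open set $C^\circ\subset Q\otimes\RR$ of strictly antidominant vectors with positive coefficients \cite[Theorems 4.3 and 5.4]{Kac90}.
By \cite[Proposition 5.8]{Kac90}, a vector $\theta$ lies outside the two closures exactly when it takes both signs on $C$.
In particular such vectors exist, and each is orthogonal to an interior point $\alpha$ of $C$.

Perturb $\theta$ and $\alpha$ so that $\alpha$ is rational.
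Apply an element of $W$ to both so that $\alpha$ has minimal height, and hence is antidominant.
After a second perturbation and a rescaling, $\alpha$ is a primitive element of $Q$ lying in $C^\circ$.

The Lie algebra $\bigoplus_{j\ge1}\fg_{j\alpha}$ is free and infinite-dimensional \cite[Corollary 11.12 and Theorem 5.4]{Kac90}, so $\dim\fg_{j\alpha}$ is unbounded.
Choose $\alpha'\in Q_+$ such that $\alpha,\alpha'$ are part of a basis of $Q$, and put $\gamma=j\alpha+\alpha'$.
This is a primitive vector.
For large $j$ the interval $[j\alpha,\gamma]$ lies in $C^\circ$.
Each $\ad e_i$ is then injective on the root spaces in this interval, so $\dim\fg_\gamma\ge\dim\fg_{j\alpha}$.
Fix a large $j$ with $\dim\fg_\gamma>r$.

Since $\gamma$ is primitive and close in direction to $\alpha$, there is $\theta'\in P$, close in direction to $\theta$, which is orthogonal to $\gamma$ but to no $\beta$ with $0<\beta<\gamma$.
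Order $I$, and choose $\mu^0\in P$ with
\[
\mu^0_i=-[\gamma:\alpha_i]-\sum_{k<i}a_{ik}[\gamma:\alpha_k].
\]
This is the weight $\nu_c(\gamma)$ of \cite{RSW19}, and it satisfies $2(\mu^0,\gamma)=-|\gamma|^2$.
Put $\mu=\mu^0+t\theta'$ for a large integer $t$.
Then $|\mu+\gamma|^2=|\mu|^2$, and for $0<\beta<\gamma$ we have $|\mu+\beta|^2\ge|\mu|^2$ if and only if $(\theta',\beta)>0$.

Decompose $\fn=\fn_<\oplus\fn_0\oplus\fn_>$ according to the sign of $\theta'$.
By Corollary~\ref{cor:exact} and the PBW theorem,
\[
m_\gamma(\mu)=\dim(U/U\fn_>)_\gamma=\dim U(\fn_0)_\gamma=\dim\fg_\gamma>r.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:free}
If $\mu$ is as in Lemma~\ref{lem:many}, then $\bfA_\mu$ surjects onto $R=\kk\langle y_1,\dots,y_r\rangle$.
\end{lemma}
\begin{proof}
Put $N=|\mu|^2$ and $\nu=\mu+\gamma$.
By the conditions on $\gamma$, the operators $x_{\gamma,k}$ occur in no relation.
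So in any marked module their restrictions to $M_\mu$, for $k\le r+1$, may be changed at will.

Take the top of the representation in Proposition~\ref{prop:fock}, and change it so that $x_{\gamma,1}$ is non-zero on the $\mu$-weight space.
Apply $\Ind$, and let $V$ be the graded dual, with $\fg$ acting through the anti-automorphism which exchanges $e_i$ and $f_i$ and fixes $\fh$.
Then $V$ is a bounded representation, the weight spaces of $M=V^\tp$ are lines, and $M_\mu\subset U(\fg)M_\nu$.

Let $M'\subset M$ be the marked submodule generated by $M_\nu$.
The image of $\Ind(M')\to V$ is a subrepresentation with top $M'$, so $M'$ contains $M_\mu$.
Hence some word $\omega$ in the operators (a)--(c) maps $M_\nu$ isomorphically to $M_\mu$.
If we take $\omega$ as short as possible, none of its letters is applied to $M_\mu$.

Now consider the marked module $M\otimes R$.
Redefine $x_{\gamma,k}$ on $M_\mu\otimes R$ to be $\omega^{-1}\otimes y_k$ for $k\le r$, with $y_k$ acting by left multiplication.
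Right multiplication by $R$ commutes with the marking, so it acts on the induced representation.
The action on the $\mu$-weight space therefore gives a homomorphism $\bfA_\mu\to\operatorname{End}_R(M_\mu\otimes R)=R$.
On any one weight space, each of the operators (a)--(c) is the action of an element of $U(\fg)$.
So the image contains $\omega\,x_{\gamma,k}=y_k$ for every $k\le r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trichotomy}]
Part (3) follows from Lemmas~\ref{lem:many} and~\ref{lem:free}.
If $\lambda$ is dominant or antidominant, then $\bfA_\lambda=\kk$ by the PBW theorem.
This proves (1), and proves (2) for weights of non-zero level.

Let $\lambda$ have level zero.
Choose a linear functional which vanishes on $\delta$ and on no real root, and which is positive only on real roots $\alpha$ with $(\lambda,\alpha)\ge0$.
For these roots $|\lambda+\alpha|^2>|\lambda|^2$.
The PBW theorem for the resulting triangular decomposition shows that $\bfA_\lambda$ is a quotient of $U(\bigoplus_j\fg_{j\delta})_0$.
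The central element acts by zero, so this quotient is commutative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
For (1), apply Proposition~\ref{prop:fock} with $N=|\lambda|^2$.
Take the subrepresentation generated by the $\lambda$-weight space and pass to an irreducible quotient.

For (2), let $N=2$ and let $M$ be the top of the adjoint representation, that is, the sum of the real root spaces.
For $j=2,3$ the element $\gamma=\alpha_1+\alpha_j$ lies in $\Gamma$, and $m_\gamma(-\alpha_j)=m_\gamma(-\alpha_1)=1$.
The corresponding generators are non-zero multiples of $e_1e_j$ and $e_je_1$.
So $x_{\gamma,1}$ gives isomorphisms $M_{-\alpha_j}\to M_{\alpha_1}$ and $M_{-\alpha_1}\to M_{\alpha_j}$.

Let $R=\kk\langle y_1,y_2\rangle$.
On $M\otimes R$, multiply $x_{\gamma,1}$ by $y_{j-1}$ on those weight spaces whose coordinates at $1$ and $j$ agree with those of $-\alpha_j$.
The relations involving $x_{\gamma,1}$ only ask that it commute with operators supported orthogonally to $\{1,j\}$.
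Those operators are unchanged and preserve the two coordinates, so we again have a marked module.
The word $x_{\gamma,1}s_jx_{\gamma,1}s_1$ acts on $M_{\alpha_1}\otimes R$ by a non-zero multiple of $y_{j-1}$.
As in Lemma~\ref{lem:free}, we obtain a surjection $\bfA_{\alpha_1}\to R$.

Let $Y$ be a finite-dimensional simple $R$-module and let $V$ be the corresponding irreducible representation.
It is a subquotient of $\Ind(M\otimes Y)$, so each $V_{\alpha_i}$ is finite-dimensional.
Put
\[
V'=\sum_if_iV_{\alpha_i}=\sum_ie_iV_{-\alpha_i}.
\]
This is a non-zero finite-dimensional subspace of $V_0$, and $f_kV'=V_{-\alpha_k}$.
For $i\ne k$ we have $e_iV_{-\alpha_k}=0$, because $|\alpha_i-\alpha_k|^2>2$.
Hence $f_kUV'\subset UV'+f_kV'$.
Let $U^-$ be the algebra generated by the $f_i$.
This inclusion and its mirror image show that $UV'+U^-V'$ is a subrepresentation.
It therefore equals $V$, and its weight spaces are finite-dimensional.
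\end{proof}

\end{document}
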